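# A short proof of the convergence of the groups posterior distribution in latent or stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariadassou and Matias bounded the groups posterior distribution of a latent or stochastic block model at parameters close to the true one. We give a short proof of their theorem, with the same assumptions and constants. Its main ingredient compares the number of mislabelled rows and columns with the number of entries whose distribution is changed. We obtain this comparison from one reference row and one reference column in each group, chosen by averaging. We also examine whether the exceptional event can be chosen independently of the parameter. This fails under the original assumptions alone, and holds under a Lipschitz condition met by the usual families.

**Keywords:** co-clustering; latent block model; posterior distribution; stochastic block model.

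## 1. Introduction

Block models summarize a data matrix by sorting its rows and columns into a few unobserved groups. In latent block models (LBMs, [5]), rows and columns have separate partitions. In stochastic block models (SBMs, [6]), the matrix describes a graph and the two partitions coincide. In both cases, the groups are commonly recovered from their posterior distribution at an estimated parameter, so one needs to understand this distribution in a neighbourhood of the true parameter.

Celisse, Daudin and Pierre [3] proved that the posterior distribution of a binary SBM concentrates on the actual groups at the true parameter. Mariadassou and Matias [9, Theorem 1] treated both models, general observations, symmetries of the connectivity matrix, and parameters in a fixed neighbourhood of the true one. Later work includes the asymptotic normality of likelihood estimators in LBMs with exponential family observations [2], which builds on [1], and a posterior concentration result for dynamic binary SBMs [8]. We know of no later proof that covers the statement of [9] in its generality.

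The difficult step in [9] is deterministic. It says that a configuration far from the actual one, up to symmetries, changes the distribution of many entries [9, Lemma 2], and it extends [3, Proposition B.5]. The proof cuts the rows and columns into linearly many transversals, that is, sets with one member in each group. Each transversal defines a map between labels. The cutting is chosen to minimize the number of injective maps, two exchange arguments describe a minimizer, and the changed entries are then counted over all pairs of transversals.

We show that one pair of transversals is enough. When few entries are changed, averaging provides reference rows and columns which contain few changed entries and cross at none. They determine a symmetry of the connectivity matrix, and every mislabelled row or column reveals itself where it meets them. The minimization over cuttings, the exchange arguments and the final count all disappear. The probabilistic part then takes one product formula, with no decomposition of a quotient space by distance. No result of [3] or [9] is used.

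Several ideas come from earlier work. The observation that a pair of transversals crossing at no changed entry yields a symmetry appears in the proof of [9, Lemma 2], after [3]. We also keep the plan of [9], which is to bound a conditional expectation and then take a union bound. Bounds on misclassification through the distance between two block-constant matrices are familiar in spectral clustering ([10], [7, Lemma 5.3]) and in planted models [4].

One point of the statement needs care. The event constructed in the proof of [9, Theorem 1] depends on the connectivity parameter, whereas the wording can be read as asserting one event for the whole neighbourhood. We prove the first form under exactly the assumptions of [9]. We show by an example that the second form is false under those assumptions alone, and we prove it under a further condition satisfied by all the exponential families listed in [9].

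Section 2 sets up the models. Section 3 contains the theorem and its complete proof. Section 4 discusses uniformity in the parameter, and the Appendix gives the counterexample.

## 2. Model and notation

### 2.1. Model and assumptions

The row labels $Z=(Z_1,\dots,Z_n)$ are i.i.d. with distribution $\alpha$ on $\mathcal Q=\{1,\dots,Q\}$. The column labels $W=(W_1,\dots,W_m)$ are i.i.d. with distribution $\beta$ on $\mathcal L=\{1,\dots,L\}$. We leave aside the trivial case $Q=L=1$. The set $\mathcal U$ of configurations, the set $\mathcal I$ of observed positions and the group $\mathfrak S_{\mathcal{QL}}$ of relabellings depend on the model.

**LBM.** The vectors $Z$ and $W$ are independent, $\mathcal U=\mathcal Q^n\times\mathcal L^m$, and all $nm$ positions are observed. The group $\mathfrak S_{\mathcal{QL}}$ consists of all pairs $(s,t)$ of permutations of $\mathcal Q$ and $\mathcal L$.

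**SBM.** Here $m=n$, $L=Q$, $\beta=\alpha$ and $W=Z$. Configurations have the form $(z,z)$ and relabellings the form $(s,s)$. For a directed graph, $\mathcal I$ contains all pairs $i\ne j$. For an undirected graph, it contains the pairs $i<j$, and connectivity matrices are symmetric. In either case the diagonal may be added to $\mathcal I$.

Given $(Z,W)$, the observations $X_{ij}$, $(i,j)\in\mathcal I$, are independent with densities $f(\cdot\,;\pi_{Z_iW_j})$. The connectivity matrix $\boldsymbol\pi=(\pi_{ql})$ belongs to a set $\Pi_{\mathcal{QL}}$ of matrices with entries in a set $\Pi$. The parameter is $\theta=(\alpha,\beta,\boldsymbol\pi)\in\Theta$, and throughout $\Theta$ we have
$$0<\alpha_{\min}\le\alpha_q\le\alpha_{\max},\qquad 0<\beta_{\min}\le\beta_l\le\beta_{\max}.$$
Put
$$\mu_{\min}=\alpha_{\min}\wedge\beta_{\min},\qquad K=\log\frac{\alpha_{\max}}{\alpha_{\min}}\vee\log\frac{\beta_{\max}}{\beta_{\min}}.$$
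The data are drawn under $\theta^\star\in\Theta$, with probability $\mathbb P_\star$. Assumptions 1–6 below are those of [9], with the same numbering.

**Assumption 1.** Distinct elements of $\Pi$ give distinct distributions. Every $\boldsymbol\pi\in\Pi_{\mathcal{QL}}$ has pairwise distinct rows and pairwise distinct columns.

### 2.2. Equivalent configurations

**Assumption 2.** There is a subgroup $\mathfrak S$ of $\mathfrak S_{\mathcal{QL}}$ such that, for every $\boldsymbol\pi\in\Pi_{\mathcal{QL}}$ and $(s,t)\in\mathfrak S_{\mathcal{QL}}$,
$$\pi_{s(q)t(l)}=\pi_{ql}\ \text{ for all }q,l\quad\Longleftrightarrow\quad(s,t)\in\mathfrak S.$$

Permutations act on label vectors coordinatewise. For $(s,t)\in\mathfrak S$, the configurations $(z,w)$ and $(s(z),t(w))$ are called *equivalent*, written $\sim$. They assign the same parameter to every position. We write $\|z-z'\|_0$ for the Hamming distance.

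**Definition 1.** A configuration $(z,w)$ is *aligned* with $(z^\star,w^\star)$ if $(\mathrm{Id},\mathrm{Id})$ minimizes $\|z-s(z^\star)\|_0+\|w-t(w^\star)\|_0$ over $(s,t)\in\mathfrak S$. We then set
$$r_1=\|z-z^\star\|_0,\qquad r_2=\|w-w^\star\|_0,\qquad R=mr_1+nr_2.$$

Since $\mathfrak S$ is a group, the aligned members of an equivalence class are those closest to $(z^\star,w^\star)$. Note that $R\le 2nm$, and that $R=2nr_1$ in SBM.

### 2.3. Most likely configurations

Let $\mathcal U(\rho)$ be the set of configurations with at least $\rho n$ rows in every row group and at least $\rho m$ columns in every column group. We fix
$$\rho=\tfrac78\mu_{\min},\qquad \Omega_0=\{(Z,W)\in\mathcal U(\rho)\}.$$
Hoeffding's inequality, applied to each group size, gives
$$\mathbb P_\star(\overline{\Omega}_0)\le Qe^{-n\mu_{\min}^2/32}+Le^{-m\mu_{\min}^2/32}.\tag{1}$$

## 3. Groups posterior distribution

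### 3.1. The posterior distribution and its ratios

By Bayes' formula, the posterior probability $p^\theta_{n,m}(z,w)$ of a configuration is proportional to
$$\prod_{(i,j)\in\mathcal I}f(X_{ij};\pi_{z_iw_j})\prod_{i}\alpha_{z_i}\prod_j\beta_{w_j},$$
where the last product is omitted in SBM. Define
$$\delta^{\boldsymbol\pi}(z^\star,w^\star,z,w)=\sum_{(i,j)\in\mathcal I}\log\frac{f(X_{ij};\pi_{z^\star_iw^\star_j})}{f(X_{ij};\pi_{z_iw_j})}.$$
Let $\Delta^{\boldsymbol\pi}(z^\star,w^\star,z,w)$ be its expectation under $\mathbb P_\star$ given $(Z,W)=(z^\star,w^\star)$. Both quantities are unchanged when either configuration is replaced by an equivalent one. We drop their arguments when these are clear.

### 3.2. Assumptions on the model

**Assumption 3.** There is a function $\psi^\star:(0,\infty)\to(0,\infty]$ with the following property. For all $n,m$, all $(z^\star,w^\star)\in\mathcal U(\mu_{\min}/2)$, all $(z,w)\neq(z^\star,w^\star)$ aligned with it, all $\boldsymbol\pi\in\Pi_{\mathcal{QL}}$ and all $\varepsilon>0$,
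$$\mathbb P_\star\big(|\delta^{\boldsymbol\pi}-\Delta^{\boldsymbol\pi}|\ge\varepsilon R\ \big|\ (Z,W)=(z^\star,w^\star)\big)\le2e^{-\psi^\star(\varepsilon)R}.$$

Write $\mathrm{KL}(\pi\|\pi')$ for the Kullback–Leibler divergence of $f(\cdot\,;\pi)$ from $f(\cdot\,;\pi')$.

**Assumption 4.** The constant $\kappa_{\max}=\sup_{\pi,\pi'\in\Pi}\mathrm{KL}(\pi\|\pi')$ is finite.

**Assumption 5.** There is $L_0>0$ such that, for all $\boldsymbol\pi,\boldsymbol\pi'\in\Pi_{\mathcal{QL}}$ and all $(q,l),(q',l')$,
$$\left|\int\log\frac{f(x;\pi_{ql})}{f(x;\pi'_{ql})}\,f(x;\pi_{q'l'})\,dx\right|\le L_0\|\boldsymbol\pi-\boldsymbol\pi'\|_\infty.$$

**Assumption 6.** We have $m=m_n\le n$, $m_n\to\infty$ and $(\log n)/m_n\to0$.

Let $\kappa_{\min}$ be the smallest divergence between two unequal entries of $\boldsymbol\pi^\star$. It is positive by Assumption 1. As in [9], set
$$c=\mu_{\min}^2\kappa_{\min}/16,\qquad C=2\kappa_{\max}.$$
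In particular $c\le\kappa_{\max}$.

### 3.3. Convergence of the posterior distribution

Given two configurations $(z^\star,w^\star)$ and $(z,w)$, call a position $(i,j)$ a *difference* if $\pi^\star_{z_iw_j}\ne\pi^\star_{z^\star_iw^\star_j}$. Let $D$ be the number of differences in the full $n\times m$ array, observed or not.

**Lemma 1 (Few differences imply few wrong labels).** *Let Assumptions 1 and 2 hold. Suppose that $(z^\star,w^\star)$ has at least $a>0$ rows in every row group and at least $b>0$ columns in every column group, and that $(z,w)$ is aligned with it. If $D<ab/2$, then*
$$r_1\le 2D/b\qquad\text{and}\qquad r_2\le D/a.$$

*Proof.* Groups are those of $(z^\star,w^\star)$. In each row group $q$, choose a row $i_q$ with the fewest differences. It holds at most a fraction $1/a$ of the differences of its group, so these *reference rows* hold at most $D/a<b/2$ differences in total. Every column group $l$ therefore has more than $b/2$ columns with no difference in the reference rows. Among these, choose a column $j_l$ with the fewest differences. By the same averaging, these *reference columns* hold at most $2D/b<a$ differences in total.

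Put $s(q)=z_{i_q}$ and $t(l)=w_{j_l}$. No position $(i_q,j_l)$ is a difference, that is,
$$\pi^\star_{s(q)t(l)}=\pi^\star_{ql}\quad\text{for all }q,l.\tag{2}$$
As $\boldsymbol\pi^\star$ has distinct rows and distinct columns, $s$ and $t$ are injective, hence permutations.

If $z_i\ne s(z_i^\star)$, then rows $z_i$ and $s(z^\star_i)$ of $\boldsymbol\pi^\star$ differ in some column $t(l)$, and
$$\pi^\star_{z_iw_{j_l}}=\pi^\star_{z_it(l)}\ne\pi^\star_{s(z_i^\star)t(l)}=\pi^\star_{z^\star_iw^\star_{j_l}}.$$
So row $i$ has a difference in a reference column. In the same way, a column with $w_j\ne t(w^\star_j)$ has a difference in a reference row. Consequently
$$\|z-s(z^\star)\|_0\le 2D/b<a,\qquad\|w-t(w^\star)\|_0\le D/a<b.\tag{3}$$

It remains to identify $s$ and $t$. Any other permutation $s'$ disagrees with $s$ on at least two groups. Thus $\|s'(z^\star)-s(z^\star)\|_0\ge2a$, and $\|z-s'(z^\star)\|_0>a$ by (3). Hence $s$ is the unique permutation bringing $z^\star$ closest to $z$, and likewise for $t$. In SBM this forces $s=t$. In both models, (2) and Assumption 2 now give $(s,t)\in\mathfrak S$. Alignment then forces $(s,t)=(\mathrm{Id},\mathrm{Id})$, and (3) is the claim. ∎

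**Proposition 1 (Bounds on the conditional expectation).** *Let Assumptions 1, 2, 4 and 5 hold, and let $n\ge128/\mu_{\min}^2$. For $(z^\star,w^\star)\in\mathcal U(\rho)$, $(z,w)$ aligned with it and $\boldsymbol\pi\in\Pi_{\mathcal{QL}}$,*
$$\big(\tfrac32c-2L_0\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty\big)R\le\Delta^{\boldsymbol\pi}\le\kappa_{\max}R.$$

*Proof.* Take $a=\rho n$ and $b=\rho m$. If $D<ab/2$, Lemma 1 gives $R\le3D/\rho$. Otherwise $D\ge\rho^2nm/2$, while $R\le2nm$. In both cases
$$D\ge\rho^2R/4.\tag{4}$$
In LBM, every difference is observed. In SBM, at most $r_1=R/(2n)$ differences are diagonal, and at least half of the others are observed. The number $D_{\mathcal I}$ of differences in $\mathcal I$ thus always satisfies
$$D_{\mathcal I}\ge\Big(\frac{\rho^2}{8}-\frac1{4n}\Big)R\ge\frac{49-1}{512}\,\mu_{\min}^2R,\qquad\text{so that}\quad\kappa_{\min}D_{\mathcal I}\ge\tfrac32cR.$$

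With $u=(z^\star_i,w^\star_j)$ and $v=(z_i,w_j)$, the contribution of position $(i,j)$ to $\Delta^{\boldsymbol\pi}$ is
$$\int\log\frac{f(x;\pi_u)}{f(x;\pi_v)}\,f(x;\pi^\star_u)\,dx=\mathrm{KL}(\pi^\star_u\|\pi_v)-\mathrm{KL}(\pi^\star_u\|\pi_u)\le\kappa_{\max}.$$
Replace $\boldsymbol\pi$ by $\boldsymbol\pi^\star$ in the numerator and in the denominator. By Assumption 5, the integral changes by at most $2L_0\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty$. It becomes $\mathrm{KL}(\pi^\star_u\|\pi^\star_v)$, which is at least $\kappa_{\min}$ at a difference and zero elsewhere. Only positions with $u\ne v$ contribute, and there are at most $R$ of them. Summing over these positions gives both bounds. ∎

The next condition is a pointwise form of Assumption 5. It is used only for part (ii) of the theorem.

**Assumption 7.** The set $\Pi$ lies in some $\mathbb R^d$ and the densities are positive. There are a measurable function $G\ge0$ and $\lambda>0$ such that
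$$|\log f(x;\pi)-\log f(x;\pi')|\le G(x)\|\pi-\pi'\|_\infty\quad\text{for all }x\text{ and all }\pi,\pi'\in\Pi,$$
and $B:=\max_{q,l}\int e^{\lambda G(x)}f(x;\pi^\star_{ql})\,dx$ is finite.

**Theorem 1.** *Let Assumptions 1–6 hold and let $\eta\in(0,c/(2L_0))$. There are positive numbers $\varepsilon_{n,m}$ with $\sum_n\varepsilon_{n,m_n}<\infty$ for which the following holds.*

*(i) For each $\boldsymbol\pi\in\Pi_{\mathcal{QL}}$ with $\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty\le\eta$, there is an event $\Omega_1$ with $\mathbb P_\star(\Omega_1)\ge1-\varepsilon_{n,m}$ on which, for all $\theta=(\alpha,\beta,\boldsymbol\pi)\in\Theta$, all $(z,w)\in\mathcal U$ and all $(s,t)\in\mathfrak S$,*
$$\big(c-2L_0\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty\big)R-KH\ \le\ \log\frac{p^\theta_{n,m}(s(Z),t(W))}{p^\theta_{n,m}(z,w)}\ \le\ CR+KH.\tag{5}$$
*Here $R=mr_1+nr_2$, where $r_1=\|Z-\tilde s(z)\|_0$ and $r_2=\|W-\tilde t(w)\|_0$ for a pair $(\tilde s,\tilde t)\in\mathfrak S$ minimizing $r_1+r_2$, and*
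$$H=\begin{cases}\|s(Z)-z\|_0+\|t(W)-w\|_0&\text{(LBM)},\\ \|s(Z)-z\|_0&\text{(SBM)}.\end{cases}$$

*(ii) If Assumption 7 also holds, $\Omega_1$ can be taken to be the same event for all these $\boldsymbol\pi$.*

The two sides of (5) are the two inequalities of [9, Theorem 1], with their constants. The lower bound implies that the posterior distribution concentrates on the class of the actual configuration.

**Corollary 1.** *In the setting of Theorem 1, put $c_1=c-2L_0\eta$ and $a_{n,m}=nQe^{K-c_1m}+mLe^{K-c_1n}$. Then $a_{n,m_n}\to0$ and, on $\Omega_1$,*
$$p^\theta_{n,m}\big(\{(z,w):(z,w)\sim(Z,W)\}\big)\ge1-|\mathfrak S|\,(e^{a_{n,m}}-1).$$

Under Assumption 7, this bound also applies at any estimator $\hat\theta\in\Theta$, on the event $\Omega_1\cap\{\|\hat{\boldsymbol\pi}-\boldsymbol\pi^\star\|_\infty\le\eta\}$.

**Remark 1.** On $\mathcal U(\mu_{\min}/2)$, the argument leading to (4) gives half the constant stated in [9, Lemma 2]. We recover the constant $c$ of the theorem by working on $\mathcal U(7\mu_{\min}/8)$, whose complement still has summable probability by (1).

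*Proof of Theorem 1.* For $n<128/\mu_{\min}^2$, take $\varepsilon_{n,m}=1$ and $\Omega_1=\emptyset$. Assume from now on that $n\ge128/\mu_{\min}^2$.

The logarithm in (5) is the sum of $\delta^{\boldsymbol\pi}(Z,W,\tilde s(z),\tilde t(w))$ and of the log-ratio of the prior probabilities. The latter is at most $KH$ in absolute value, and $(\tilde s(z),\tilde t(w))$ is aligned with $(Z,W)$. It is therefore enough to show that
$$\big(c-2L_0\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty\big)R\le\delta^{\boldsymbol\pi}(Z,W,z,w)\le CR\quad\text{for all }(z,w)\text{ aligned with }(Z,W).\tag{6}$$

(i) Let $\Omega_1(\boldsymbol\pi)$ be the part of $\Omega_0$ on which $|\delta^{\boldsymbol\pi}-\Delta^{\boldsymbol\pi}|\le cR/4$ for every aligned $(z,w)$. On this event, Proposition 1 gives
$$\big(\tfrac54c-2L_0\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty\big)R\le\delta^{\boldsymbol\pi}\le\big(\kappa_{\max}+\tfrac14c\big)R,\tag{7}$$
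which implies (6).

To bound the probability of failure, sum over each label separately. For $x,y\ge0$,
$$\sum_{(z,w)\ne(Z,W)}x^{\|z-Z\|_0}y^{\|w-W\|_0}\le(1+Qx)^n(1+Ly)^m-1\le e^{nQx+mLy}-1.\tag{8}$$
Put $\psi=\psi^\star(c/4)\wedge1$. Condition on $(Z,W)\in\mathcal U(\rho)$, apply Assumption 3 to each aligned $(z,w)\ne(Z,W)$, and use (8) with $x=e^{-\psi m}$ and $y=e^{-\psi n}$. This yields
$$\mathbb P_\star\big(\overline{\Omega_1(\boldsymbol\pi)}\big)\le\mathbb P_\star(\overline\Omega_0)+2\big[\exp(nQe^{-\psi m}+mLe^{-\psi n})-1\big]=:\varepsilon_{n,m}.$$
This bound does not depend on $\boldsymbol\pi$. By (1) and Assumption 6, it is $O(n^{-2})$ along $m=m_n$, hence summable.

(ii) Put $M=(1+\log B)/\lambda$. Let $\Omega_G$ be the event that the variables $G(X_{ij})$, $(i,j)\in\mathcal I$, sum to at most $Mm$ in every row and to at most $Mn$ in every column. Given $(Z,W)$, Markov's inequality bounds the probability of failure in one row by $B^me^{-\lambda Mm}=e^{-m}$, and similarly for a column. So $\mathbb P_\star(\overline\Omega_G)\le ne^{-m}+me^{-n}$. The nonzero terms of $\delta^{\boldsymbol\pi}$ lie in the $r_1$ mislabelled rows and the $r_2$ mislabelled columns. Hence, on $\Omega_G$,
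$$|\delta^{\boldsymbol\pi}-\delta^{\boldsymbol\pi'}|\le2M\|\boldsymbol\pi-\boldsymbol\pi'\|_\infty R.\tag{9}$$

Let $\tau=c/(8(L_0+M))$. Choose a finite $\tau$-net $\mathcal N$ in the bounded set $\{\boldsymbol\pi\in\Pi_{\mathcal{QL}}:\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty\le\eta\}$, and put
$$\Omega_1=\Omega_G\cap\bigcap_{\boldsymbol\pi'\in\mathcal N}\Omega_1(\boldsymbol\pi').$$
Given $\boldsymbol\pi$, apply (7) at a point of $\mathcal N$ within distance $\tau$, and then apply (9). Each bound in (7) deteriorates by at most $2(L_0+M)\tau R=cR/4$. Since $c\le\kappa_{\max}$, this proves (6) on $\Omega_1$. Finally, replace $\varepsilon_{n,m}$ by $|\mathcal N|\varepsilon_{n,m}+ne^{-m}+me^{-n}$, which is still summable. ∎

*Proof of Corollary 1.* Use (5) with $(s,t)=(\tilde s^{-1},\tilde t^{-1})$, so that $H\le r_1+r_2$. As the numerator is at most one,
$$p^\theta_{n,m}(z,w)\le e^{(K-c_1m)r_1+(K-c_1n)r_2}.$$
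Every class other than that of $(Z,W)$ has at most $|\mathfrak S|$ members and contains an aligned configuration different from $(Z,W)$. Summing with (8) gives the bound. Assumption 6 gives $a_{n,m_n}\to0$. ∎

## 4. Examples and uniformity in the parameter

Assumption 7 holds for all the families of [9, Section 4.2]. In each case, $G$ is obtained by bounding the derivative of $\log f(x;\cdot)$, and it has a finite exponential moment for small $\lambda$.

| Model | Parameter range | $G(x)$ |
|---|---|---|
| Binary or multinomial | probabilities in $[\zeta,1-\zeta]$, $\zeta>0$ | $1/\zeta$ |
| Binomial with $p$ trials | $[\zeta,1-\zeta]$ | $p/\zeta$ |
| Poisson | $[\pi_{\min},\pi_{\max}]\subset(0,\infty)$ | $1+x/\pi_{\min}$ |
| Gaussian, known variance $\sigma^2$ | mean in $[-A,A]$ | $(\lvert x\rvert+A)/\sigma^2$ |
| Gaussian, known mean $x_0$ | variance in $[\pi_{\min},\pi_{\max}]\subset(0,\infty)$ | $\dfrac1{2\pi_{\min}}+\dfrac{(x-x_0)^2}{2\pi_{\min}^2}$ |

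It also holds for a zero-inflated model whose mixing weight lies in $[\zeta,1-\zeta]$ and whose nonzero component satisfies it with a function $\tilde G$. One takes $G(x)=1/\zeta+\tilde G(x)1\{x\ne0\}$.

Assumption 7 is not the only way to obtain a common event. If Assumption 3 is strengthened by placing the supremum over $\boldsymbol\pi$ inside the probability, the proof of part (i) gives a common event directly. Some addition to Assumptions 1–6 is nevertheless necessary.

**Proposition 2.** *There is an LBM satisfying Assumptions 1–6, with $\Pi$ a countable subset of $\mathbb R^3$, that has the following property. For all $\eta>0$ and all $n,m$, any event on which the lower bound in (5) holds simultaneously for all $\boldsymbol\pi$ with $\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty\le\eta$ has probability at most $2^{-n}$.*

Since $\Pi$ is countable, no other choice of versions of the densities removes this obstruction. The proposition plays no part in the proof of Theorem 1.

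## Appendix: Proof of Proposition 2

Take $Q=2$, $L=1$, $\alpha=(1/2,1/2)$, any sequence $m_n$ satisfying Assumption 6, and observations in $[0,1)$. For $k\ge1$, cut $[0,1)$ into $4^k$ half-open intervals $J_{kuv}$ of equal length, indexed by integers $0\le u,v<2^k$. The set $\Pi$ consists of the following points:

- $p_0=(0,0,0)$, with density $1$;
- $p_1=(2,0,0)$, with density $\frac12+x$;
- $p_{kuv}=(1/k,\,u3^{-k},\,v3^{-k})$, with density proportional to $\exp(-k1\{x\in J_{kuv}\})$.

Let $\Pi_{\mathcal{QL}}=\{(p,p_1)^\top:p\in\Pi,\ p\ne p_1\}$ and $\boldsymbol\pi^\star=(p_0,p_1)^\top$. Assumptions 1 and 2 hold, with $\mathfrak S$ trivial.

The normalizing constant for $p_{kuv}$ lies in $[1-4^{-k},1]$. Hence all densities are at most $3/2$, and
$$\int_0^1|\log f(x;p_{kuv})|\,dx\le(k+2)4^{-k}\le3\cdot3^{-k}.$$
This gives Assumption 4. The point $p_{kuv}$ is at distance at least $3^{-k}$ from every other point of $\Pi$, because $k(k+1)\le3^k$. So for $p,p'\ne p_1$,
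$$\int_0^1|\log f(x;p)-\log f(x;p')|\,dx\le6\|p-p'\|_\infty,$$
and Assumption 5 holds with $L_0=9$.

Given the labels, $\delta^{\boldsymbol\pi}$ is a sum of $R$ independent variables $Y=\pm\log(f(X;p)/f(X;p_1))$. For $p=p_{kuv}$ we have $|Y|\le\log(8/3)+k1\{X\in J_{kuv}\}$, whence
$$\mathbb Ee^{|Y|}\le\tfrac83\big(1+\tfrac32(e/4)^k\big)<7.$$
For $p=p_0$ we have $|Y|\le\log2$. Bernstein's inequality for subexponential variables [11, Section 2.8] states that a sum of $R$ independent variables with $\mathbb Ee^{|Y|}\le7$ deviates from its mean by at least $\varepsilon R$ with probability at most $2e^{-\gamma\min(\varepsilon,\varepsilon^2)R}$, for an absolute constant $\gamma>0$. Assumption 3 follows.

Outside an event of probability $2^{-n}$, some row $i$ has $Z_i=1$. Let $z$ be obtained from $Z$ by changing this label to $2$, so that $R=m$ and $H=1$. For each $k$, choose $u,v$ with $X_{i1}\in J_{kuv}$, and take $\boldsymbol\pi=(p_{kuv},p_1)^\top$. Then
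$$\log\frac{p^\theta_{n,m}(Z,W)}{p^\theta_{n,m}(z,W)}=\sum_{j=1}^m\log\frac{f(X_{ij};p_{kuv})}{f(X_{ij};p_1)}\le m\log3-k.$$
As $k\to\infty$, this tends to $-\infty$, while $\|\boldsymbol\pi-\boldsymbol\pi^\star\|_\infty\le\max(1/k,(2/3)^k)\to0$. The lower bound in (5) therefore fails for some $\boldsymbol\pi$ within distance $\eta$ of $\boldsymbol\pi^\star$. ∎

## References

[1] Bickel, P., Choi, D., Chang, X. and Zhang, H. (2013). Asymptotic normality of maximum likelihood and its variational approximation for stochastic blockmodels. *Ann. Statist.* **41** 1922–1943.

[2] Brault, V., Keribin, C. and Mariadassou, M. (2020). Consistency and asymptotic normality of latent block model estimators. *Electron. J. Stat.* **14**. arXiv:1704.06629.

[3] Celisse, A., Daudin, J.-J. and Pierre, L. (2012). Consistency of maximum-likelihood and variational estimators in the stochastic block model. *Electron. J. Stat.* **6** 1847–1899.

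[4] Chen, Y. and Xu, J. (2014). Statistical-computational tradeoffs in planted problems and submatrix localization with a growing number of clusters and submatrices. arXiv:1402.1267.

[5] Govaert, G. and Nadif, M. (2003). Clustering with block mixture models. *Pattern Recognition* **36** 463–473.

[6] Holland, P.W., Laskey, K.B. and Leinhardt, S. (1983). Stochastic blockmodels: First steps. *Social Networks* **5** 109–137.

[7] Lei, J. and Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. *Ann. Statist.* **43** 215–237.

[8] Longepierre, L. and Matias, C. (2019). Consistency of the maximum likelihood and variational estimators in a dynamic stochastic block model. *Electron. J. Stat.* **13**. arXiv:1903.04306.

[9] Mariadassou, M. and Matias, C. (2015). Convergence of the groups posterior distribution in latent or stochastic block models. *Bernoulli* **21** 537–573.

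[10] Rohe, K., Chatterjee, S. and Yu, B. (2011). Spectral clustering and the high-dimensional stochastic blockmodel. *Ann. Statist.* **39** 1878–1915.

[11] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.
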